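\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\chibar}{\overline{\chi}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\Fl}{\mathfrak{l}}
\newcommand{\FP}{\mathfrak{P}}
\newcommand{\FD}{\mathfrak{D}}
\newcommand{\FM}{\mathfrak{M}}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
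\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\begin{document}

\title[On the equation $x^{11}+y^{11}=z^n$]{A short proof of a theorem \\ on the generalized Fermat equation $x^{11}+y^{11}=z^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2022, Billerey, Chen, Dieulefait and Freitas proved that, for every $n\geq 2$, the equation $x^{11}+y^{11}=z^n$ has no non-trivial primitive solution in which $x+y$ is divisible by $2$ or by~$11$. Their proof builds a theory of Kraus' hyperelliptic Frey curve and ends with machine computations of Hilbert newforms over a quintic field.

We prove the same statement by an argument that can be checked by hand. Kraus' curve is replaced by one of Darmon's superelliptic curves, for which level lowering leads to the elliptic curve $X_0(11)$ and nothing else. The solutions with $z$ even are excluded by Atkin--Lehner signs and the area formula for Shimura curves.
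\end{abstract}

\maketitle

\section{Introduction}

\subsection{The generalized Fermat equation}

An integer solution $(a,b,c)$ of $x^r+y^r=z^n$ is called \emph{non-trivial} when $abc\neq0$, and \emph{primitive} when $\gcd(a,b,c)=1$. The purpose of this paper is to give a simpler proof of the following result of Billerey, Chen, Dieulefait and Freitas \cite[Theorem~1.5]{BCDF}.

\begin{theorem}\label{T:main}
Let $n\geq2$ be an integer. The equation
\begin{equation}\label{E:main}
x^{11}+y^{11}=z^n
\end{equation}
has no non-trivial primitive solution $(a,b,c)$ with $2\mid a+b$ or $11\mid a+b$.
\end{theorem}

\subsection{Earlier work in the Darmon program}

Darmon \cite{Darmon} proposed to study such equations by the modular method, with abelian varieties of $\mathrm{GL}_2$-type in the role of Frey curves. In our case these are defined over $K=\Q(\zeta_{11})^+$. Write $\Fq_2$ and $\Fq_{11}$ for the primes of $K$ above $2$ and~$11$.

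The proof in \cite{BCDF} has two parts. For even $c$, it uses an elliptic curve of Freitas \cite{Freitas}. Irreducibility is deduced from the classification of torsion primes over quintic fields and from the determination of the $K$-points of six modular curves. The newforms of levels $\Fq_2$ and $\Fq_2\Fq_{11}$ are then computed, and the exponents $5$ and $31$ need a further argument with Eisenstein congruences. For odd $c$, it uses the Jacobian of a hyperelliptic curve of Kraus, whose study takes up most of that paper. This variety has additive reduction at $\Fq_2$. It leads to the level $\Fq_2^2\Fq_{11}$, where forms with coefficient fields of degree up to $60$ are eliminated in a computation of about four hours.

The same authors \cite{Legendre} have recently treated the case of odd $c$ divisible by $r$ for many primes~$r$, including $11$, using computations with classical newforms instead. For even $c$, there is a result of Mocanu \cite{Mocanu}. Both concern sufficiently large prime exponents, so they do not yield Theorem~\ref{T:main}. We know of no proof of the full statement other than that of \cite{BCDF}.

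\subsection{Our contribution}

We keep the division according to the parity of $c$, and we keep Freitas' curve, twisted as in \cite[\S10.1]{BCDF}. The following steps are different.

\paragraph*{\bf The Frey variety} For odd $c$, we use a factor $J$ of the Jacobian of a superelliptic curve. It has good reduction at $\Fq_2$, where Frobenius has characteristic polynomial $T^2+32$. This one polynomial gives both irreducibility and the final contradiction, for all the exponents at once. The construction is a version of the one Darmon gives for even Frey representations of signature $(r,r,p)$ in \cite[\S1.3]{Darmon}. The idea of proving modularity by the theorem of Skinner--Wiles is also his \cite[\S2.2]{Darmon}. Golfieri Madriaga and Pacetti \cite{GP} study these objects as hypergeometric motives, and point out that they are tame at $2$. We prove what we need about $J$ directly from the equation of the curve.

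\paragraph*{\bf Irreducibility for the Frey curve} For even $c$, we use a $2$-adic form of Mazur's formal immersion argument \cite{Mazur78}, summed over Galois conjugates as in Kamienny's work \cite{Kamienny}. Najman and \c{T}urca\c{s} \cite{NT} apply that method at an inert prime of multiplicative reduction, to exclude isogenies of large degree. Here the leading term of the Tate parameter is explicit, and this lets us treat small degrees too.

\paragraph*{\bf Contradiction} The Frey curve prescribes the Atkin--Lehner signs of the newform obtained by level lowering. The area formula shows that fewer than five newforms have these signs. They are therefore fixed by $\Gal(K/\Q)$ and descend to $\Q$, where there are none.

No result of \cite{BCDF} is used. The main general theorems on which we rely are stated in Section~\ref{S:background} and Subsection~\ref{ss:shimura}. The only tabulated data we need concern the curves $X_0(M)$ with $M\leq26$.

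\subsection{Organisation of the paper}

Section~\ref{S:background} fixes the notation. Sections~\ref{S:variety} and~\ref{S:curve} establish the reduction types, modularity and irreducibility of the Frey variety and of the Frey curve. Section~\ref{S:newforms} deals with the newforms, and Theorem~\ref{T:main} is proved in Section~\ref{S:proof}.

\section{Notation and background}\label{S:background}

\subsection{The exponent}\label{ss:exponent}

It is enough to prove Theorem~\ref{T:main} when $n=p$ is prime. Equation~\eqref{E:main} has no non-trivial primitive solution for $p=2,3$, by Darmon--Merel \cite{DM} together with \cite{BCDT}. It has none for $p=11$, by Kummer's work on Fermat's Last Theorem. So, throughout the paper, $p\notin\{2,3,11\}$ is a prime and
\[
a^{11}+b^{11}=c^p,\qquad abc\neq0,\qquad \gcd(a,b,c)=1.
\]
Then $a,b,c$ are pairwise coprime, and each of $2$ and $11$ divides $a+b$ exactly when it divides~$c$.

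\subsection{The field}

Let $\zeta$ be a primitive $11$th root of unity, $\omega_j=\zeta^j+\zeta^{-j}$ and $K=\Q(\omega_1)$. The field $K$ is cyclic of degree $5$. The prime $\Fq_2=2\calO_K$ has norm $32$, and $11\calO_K=\Fq_{11}^5$. For $0\leq i<j\leq5$, the element $\omega_i-\omega_j$ generates $\Fq_{11}$. In the extension $\Q(\zeta)=K(\sqrt{-11})$ of $K$, the prime $\Fq_2$ is inert and $\Fq_{11}$ is the only finite prime that ramifies. As $\Q(\zeta)$ has class number one, $K$ has narrow class number one.

We write $\chi_\ell$ for the $\ell$-adic cyclotomic character of $G_K$ and $\chibar_\ell$ for its reduction. Thus $\chibar_{11}$ is the quadratic character of $K(\sqrt{-11})/K$. We let $I_\Fq\subset D_\Fq$ be inertia and decomposition groups at a prime~$\Fq$. A mod $p$ representation is \emph{finite} at $\Fq$ if its restriction to $D_\Fq$ comes from a finite flat group scheme. For $\Fq\nmid p$, this means that it is unramified.

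\subsection{Modularity and level lowering}

A \emph{newform over $K$} will always be a Hilbert newform of parallel weight $2$ and trivial character. Its level is the conductor of its system of Galois representations. If $\Fq$ divides the level of $f$ exactly once and $\Fq\nmid p$, then $a_\Fq(f)=\pm1$ and, for $\FP\mid p$,
\begin{equation}\label{E:steinberg}
\rho_{f,\FP}|_{D_\Fq}\simeq\epsilon\otimes\begin{pmatrix}\chi_p&*\\0&1\end{pmatrix},\qquad \epsilon\text{ unramified},\quad \epsilon(\Frob_\Fq)=a_\Fq(f).
\end{equation}
See \cite{Carayol} for these facts. We state the next three theorems only for our field $K$.

\begin{theorem}[Yoshikawa {\cite[Theorem 1.2]{Yoshikawa}}]\label{T:Y}
Every elliptic curve over $K$ is modular.
\end{theorem}

This applies because $K$ is totally real, abelian, and unramified at $3$, $5$ and $7$.

\begin{theorem}[Skinner--Wiles {\cite[Theorem A]{SW}}]\label{T:SW}
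Let $\rho:G_K\to\mathrm{GL}_2(\Qbar_{11})$ be continuous, irreducible and ramified at finitely many primes. Suppose that
\[
\det\rho=\chi_{11},\qquad \rhobar^{\,\mathrm{ss}}\simeq\chibar_{11}\oplus1,\qquad \rho|_{D_{\Fq_{11}}}\simeq\begin{pmatrix}\chi_{11}&*\\0&1\end{pmatrix}.
\]
Then $\rho$ is attached to a newform over $K$.
\end{theorem}

The remaining hypotheses of \emph{loc.\ cit.}\ hold because $\chibar_{11}$ is totally odd, is non-trivial on $D_{\Fq_{11}}$, and cuts out an abelian extension of $\Q$.

\begin{theorem}[Jarvis \cite{Jarvis1,Jarvis2}, Rajaei \cite{Rajaei}]\label{T:LL}
Let $\rhobar:G_K\to\mathrm{GL}_2(\Fbar_p)$ be irreducible and attached to a newform over $K$ of squarefree level $\calN$. Let $\calM$ divide both $\calN$ and $\Fq_2\Fq_{11}$, and suppose that $\rhobar$ is finite at every prime not dividing $\calM$. Then $\rhobar$ is attached to a newform over $K$ of level dividing $\calM$.
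\end{theorem}

The side conditions in these references hold because $[K:\Q]$ is odd, $p$ is unramified in $K$ and $[K(\zeta_p):K]\geq4$. Note that no character can occur at level $\calM$, since the unit $\omega_1$ generates $(\calO_K/\Fq_2\Fq_{11})^\times$.

\subsection{Quotients of rank zero}

For a classical newform $h\in S_2(\Gamma_0(M))$, let $A_h$ be the corresponding quotient of $J_0(M)$.

\begin{theorem}\label{T:rank0}
Suppose that $M\geq17$ is prime, or that $M\in\{14,20,26\}$. Then there is a newform $h$ of level $M$ with $A_h(\Q)$ finite. For $M=20$, it is
\[
h=q\prod_{n\geq1}(1-q^{2n})^2(1-q^{10n})^2=q-2q^3-q^5+\cdots.
\]
\end{theorem}

For prime $M$, take a factor of Mazur's Eisenstein quotient \cite{Mazur77}. For the other levels, take an elliptic curve of conductor $M$; these have rank zero \cite{Cremona}.

\section{A superelliptic Frey variety}\label{S:variety}

In this section we assume that $11\mid c$ and that $a$ is even. We construct an abelian variety $J/K$ and check that Theorem~\ref{T:LL} applies to it with $\calM=\Fq_{11}$.

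\subsection{The construction}

Put $s=-a/b$ and $t=s^{11}$, so that $t-1=-c^p/b^{11}$. Let $X/\Q$ be the smooth projective curve given by
\[
X\;:\;y^{11}=x^2\,\frac{x-1}{x-t}.
\]
The map $x$ is totally ramified at the four rational points $P_0,P_1,P_t,P_\infty$ above $0,1,t,\infty$, and is unramified elsewhere. Hence $X$ has genus $10$. It has the automorphisms
\[
[\zeta]:(x,y)\mapsto(x,\zeta y),\qquad \tau:(x,y)\mapsto(t/x,\,s/y),
\]
which satisfy $\tau^2=1$ and $\tau[\zeta]\tau=[\zeta]^{-1}$. The quotient of $X$ by $[\zeta]$ is a line, so $\Z[\zeta]$ acts on $\Jac(X)$. The subring $\calO_K$ acts by endomorphisms that are defined over $K$ and commute with~$\tau$. We set
\[
J=(1+\tau)\Jac(X),
\]
viewed over $K$. The isogeny $\zeta-\zeta^{-1}$ anticommutes with $\tau$, so it exchanges $J$ and $(1-\tau)\Jac(X)$. Therefore $J$ has dimension $5$ and real multiplication by $\calO_K$. By \cite{Ribet}, it gives rise to a compatible system
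\[
\rho_{J,\Fl}:G_K\to\mathrm{GL}_2(K_\Fl),\qquad \det\rho_{J,\Fl}=\chi_\ell\qquad(\Fl\mid\ell).
\]
We write $\rhobar_{J,\Fl}$ for the representation on $J[\Fl]$.

\begin{lemma}\label{L:torsion}
The semisimplification of $\rhobar_{J,\Fq_{11}}$ is $\chibar_{11}\oplus1$.
\end{lemma}

\begin{proof}
The divisor $Z=(1+\tau)(P_0-P_1)=P_0+P_\infty-P_1-P_t$ defines a point of $J(K)$, and $11Z$ is the divisor of $x/((x-1)(x-t))$. If $Z$ were principal, this function would be an $11$th power in $\Qbar(X)$. By Kummer theory, it would then be a power of $x^2(x-1)/(x-t)$ up to $11$th powers in $\Qbar(x)$. The orders at $x=1$ and $x=t$ show that it is not.

So the $\calO_K$-module $J(K)[11]$ is non-zero, and hence so is $J(K)[\Fq_{11}]$. One constituent of $\rhobar_{J,\Fq_{11}}$ is thus trivial, and the determinant gives the other.
\end{proof}

\subsection{Reduction and finiteness}

\begin{proposition}\label{P:reductionJ}
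Let $\ell$ be a prime.
\begin{enumerate}
\item If $\ell\nmid c$, then $\Jac(X)$ has good reduction at $\ell$. Its reduction at $2$ is $\Jac(C)^2$, where $C/\F_2$ is the curve $y^{11}=u^2+u$.
\item If $\ell\mid c$ and $\ell\neq11$, then $\Jac(X)$ has purely toric reduction at $\ell$, and $\Jac(X)[p]$ is finite at~$\ell$.
\item Over a finite extension of $\Q_{11}$, the reduction of $\Jac(X)$ is purely toric.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\ell\nmid abc$, then $\ell\neq11$ and the four branch points are distinct modulo $\ell$, so $X$ has good reduction.

The other cases all use one construction. Let $R$ be the ring of integers of a finite extension of $\Q_\ell$. We choose two coordinates $u,v$ on the $x$-line whose product is a non-zero constant $d$ in the maximal ideal of $R$. The closure of $uv=d$ in $\PP^1_R\times\PP^1_R$ is a model of the $x$-line, and its special fibre consists of two lines crossing at $u=v=0$. Let $\calX$ be its normalization in the function field of $X$.

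In each case, over the generic point of each of the two lines, the cover will reduce to a separable and geometrically irreducible cover of degree $11$. The special fibre of $\calX$ then has two components and is generically reduced. It is reduced because $\calX$ is normal, and it is connected of arithmetic genus $10$. Therefore
\begin{equation}\label{E:genus}
\gamma_1+\gamma_2+\sum_P\delta_P=11,
\end{equation}
where $\gamma_1,\gamma_2$ are the geometric genera of the components and the $\delta_P\geq1$ are the delta invariants of the geometric singular points of the fibre.

(1) Let $R=\Z_\ell$. Take $(u,v)=(x,t/x)$ if $\ell\mid a$, and $(u,v)=(1/x,x/t)$ if $\ell\mid b$. The equation of $X$ becomes, respectively,
\[
y^{11}=\frac{u(u-1)}{1-v}\qquad\text{or}\qquad (sy)^{11}=\frac{u-1}{u^3(1-v)}.
\]
Over the line $v=0$, this is a cover totally ramified at three points, of genus $5$. The involution $\tau$ exchanges $u$ and $v$, so the cover of the other line is isomorphic to it. By \eqref{E:genus}, the special fibre consists of two smooth curves meeting in one node. Hence $\Jac(X)$ has good reduction, equal to the product of their Jacobians \cite[\S9.2]{BLR}. For $\ell=2$, which divides $a$, both curves are isomorphic to~$C$.

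(2) Let $R=\Z_\ell$, $u=x-t$ and $v=(t-1)/(x-t)$. Then $t\equiv1\pmod\ell$ and the equation is
\begin{equation}\label{E:nodal}
y^{11}=(t+u)^2(1+v).
\end{equation}
This cover is \'etale above $u=v=0$. So the special fibre has $11$ nodes there, each of thickness $v_\ell(t-1)=p\,v_\ell(c)$. By \eqref{E:genus}, it has no other singularity and both components are rational. Thus the reduction of $\Jac(X)$ is purely toric.

Let $\mathcal J/\Z_\ell$ be the N\'eron model of $\Jac(X)$. Its geometric component group $\Phi$ is the cokernel of the monodromy pairing on the first homology group $\Z^{10}$ of the dual graph, with the edges weighted by their thicknesses \cite[Expos\'e IX, \S\S11--12]{SGA7}. This pairing is divisible by $p$, so $\#\Phi[p]=p^{10}$. The group scheme $\mathcal J[p]$ is separated, quasi-finite and flat \cite[\S7.3]{BLR}. Its special fibre has order $p^{10}\cdot\#\Phi[p]=p^{20}$, as does its generic fibre. Hence it is finite.

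(3) Let $R=\Z_{11}[\pi]$ with $\pi^{10}=-11$. As $11\mid c$ and $p\geq5$, we have $\pi^{50}\mid t-1$. In \eqref{E:nodal}, replace $u,v,y$ by $\pi^{11}u$, $\pi^{11}v$, $1+\pi w$, so that now $uv=(t-1)/\pi^{22}$. After subtracting $1$ and dividing by $\pi^{11}$, we obtain an equation over $R$ which is monic in $w$ and reduces to
\[
w^{11}-w=2u+v.
\]
This is again \'etale above $u=v=0$, and \eqref{E:genus} gives purely toric reduction as in (2).
\end{proof}

Good reduction, toric reduction and finiteness of the $p$-torsion all pass from $\Jac(X)$ to its abelian subvariety $J$.

\begin{corollary}\label{C:frob}
For $\Fl\nmid2$, the characteristic polynomial of $\rho_{J,\Fl}(\Frob_{\Fq_2})$ is $T^2+32$.
\end{corollary}

\begin{proof}
The Hermitian curve $Y^{33}=U^{32}+U$ has genus $16\cdot31$ and has $32^3+1$ points over $\F_{32^2}$. It attains the Weil bound, so all its Frobenius eigenvalues over that field are $-32$. It covers $C$ through $y=Y^3$ and $u=U+U^2+U^4+U^8+U^{16}$. Hence both eigenvalues of $\rho_{J,\Fl}(\Frob_{\Fq_2})$ have square $-32$. Their product is $32$, so their sum is zero.
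\end{proof}

\subsection{Modularity}

\begin{proposition}\label{P:modularJ}
After a quadratic twist by $-11$ if necessary, $J$ is semistable and the system $\{\rho_{J,\Fl}\}$ is attached to a newform over $K$ whose level is squarefree and divisible by $\Fq_{11}$.
\end{proposition}

\begin{proof}
By Proposition~\ref{P:reductionJ}(3), over the completion at $\Fq_{11}$ the variety $J$ is the rigid analytic quotient of a torus by a lattice $\Lambda$, on which $D_{\Fq_{11}}$ acts through a finite group. Since $\Lambda\otimes\Q$ is a line over $K$, this action is given by a character $\epsilon$ with values in $\{\pm1\}$. Therefore, for every $\Fl$,
\begin{equation}\label{E:ordinary}
\rho_{J,\Fl}|_{D_{\Fq_{11}}}\simeq\epsilon\otimes\begin{pmatrix}\chi_\ell&*\\0&1\end{pmatrix}.
\end{equation}
The extension is given by the Kummer classes of the periods. It does not split, because their valuations define a non-degenerate pairing.

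Take $\Fl=\Fq_{11}$ and compare with Lemma~\ref{L:torsion}: the character $\epsilon$ is either trivial or the restriction of $\chibar_{11}$. In the second case we twist $J$ by $-11$. This affects neither Lemma~\ref{L:torsion}, nor Corollary~\ref{C:frob}, nor the reduction types and finiteness away from $\Fq_{11}$. So we may assume that $\epsilon=1$, and then $J$ is semistable everywhere.

The representation $\rho_{J,\Fq_{11}}$ is semisimple \cite{Faltings} and \eqref{E:ordinary} does not split, so it is absolutely irreducible. It is therefore modular by Theorem~\ref{T:SW}, and so is the whole system. The assertion on the level follows from semistability and \eqref{E:ordinary}.
\end{proof}

From now on, $J$ denotes this semistable twist.

\subsection{Irreducibility}

We determine the characters of a reducible representation by class field theory, in the manner of \cite[\S5]{Serre72}.

\begin{proposition}\label{P:irredJ}
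For every $\Fp\mid p$, the representation $\rhobar_{J,\Fp}$ is absolutely irreducible.
\end{proposition}

\begin{proof}
Suppose that a character $\theta:G_K\to\Fbar_p^\times$ is a constituent. As $J$ is semistable, $\theta$ is unramified at the finite primes not dividing $p$.

Let $\Fq\mid p$. This prime is unramified over $\Q$ and $\rhobar_{J,\Fp}$ is finite there. By \cite[Corollaire~3.4.4]{Raynaud}, the character $\theta|_{I_\Fq}$ is a product of fundamental characters of some level, with exponents $0$ or $1$. Since $\theta$ extends to $D_\Fq$, we have $\theta^{N(\Fq)}=\theta$ on $I_\Fq$. By uniqueness of expansions in base $p$, the exponents are then periodic, and we can take the level to be the residue degree of $\Fq$. Under local reciprocity, the fundamental characters of this level send a unit $\alpha$ to $\iota(\alpha)^{-1}$, where $\iota$ runs over the embeddings $\calO_K/\Fq\to\Fbar_p$.

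As $\Fq$ runs over the primes above $p$, there are five such embeddings in all. The reciprocity law, applied to the totally positive generator $2$ of $\Fq_2$, therefore gives
\[
\theta(\Frob_{\Fq_2})=2^e\qquad\text{for some }0\leq e\leq5.
\]
By Corollary~\ref{C:frob}, $p$ divides $4^e+32$, which is one of $33$, $36$, $48$, $96$, $288$, $1056$. These numbers have no prime factor other than $2$, $3$ and $11$, a contradiction.
\end{proof}

\section{Freitas' Frey curve}\label{S:curve}

In this section we assume that $c$ is even. Besides the conductor of the Frey curve, we need to know whether its multiplicative reduction at $\Fq_2$ and $\Fq_{11}$ is split.

\subsection{The conductor and the signs}

For $1\leq j\leq5$, put
\[
\eta_j=(2-\omega_j)^{-1},\qquad g_j=\eta_j(a^2+\omega_jab+b^2)=\eta_j(a+b)^2-ab,
\]
and let $\kappa=\eta_1-\eta_2$. The $\eta_j$ and their differences all generate $\Fq_{11}^{-1}$. We have
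\begin{equation}\label{E:factor}
c^p=11(a+b)\,g_1g_2g_3g_4g_5,\qquad g_1-g_2=\kappa(a+b)^2.
\end{equation}
A prime other than $\Fq_{11}$ dividing two of $a+b,g_1,\dots,g_5$ would divide both $a+b$ and $ab$. So, away from $\Fq_{11}$, these six elements are pairwise coprime and their valuations are multiples of $p$. In particular, $k=v_2(a+b)$ is a positive multiple of $p$. The curve of \cite{Freitas} has the model
\[
F\;:\;y^2=x(x-g_1)(x-g_2),\qquad \Delta=16\,g_1^2g_2^2(g_1-g_2)^2.
\]
Let $E=F$ if $11\mid c$, and let $E$ be the quadratic twist of $F$ by $-11$ otherwise.

\begin{proposition}\label{P:reductionE}
The curve $E$ is semistable, and $\rhobar_{E,p}$ is finite at every prime not dividing $22$. Moreover:
\begin{enumerate}
\item If $11\nmid c$, then $E$ has good reduction at $\Fq_{11}$ and non-split multiplicative reduction at $\Fq_2$, and $\rhobar_{E,p}$ is ramified at $\Fq_2$.
\item If $11\mid c$, then $E$ has split multiplicative reduction at $\Fq_2$ and $\Fq_{11}$, and $\rhobar_{E,p}$ is ramified at both primes.
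\end{enumerate}
\end{proposition}

\begin{proof}
At a prime of semistable reduction, $\rhobar_{E,p}$ is finite if and only if $p$ divides the valuation of the minimal discriminant. A prime $\Fq\nmid22$ divides at most one of $g_1$, $g_2$, $g_1-g_2$, and $p\mid v_\Fq(\Delta)$. This settles such primes.

At $\Fq_2$ we have $g_1\equiv a^2\pmod{32}$, so $g_1$ is a square in $K_{\Fq_2}$. Over this field, $F$ is thus isomorphic to
\begin{equation}\label{E:legendre}
y^2=x(x+1)(x+\lambda),\qquad \lambda=1-\frac{g_2}{g_1}=\frac{\kappa(a+b)^2}{g_1},\qquad v_{\Fq_2}(\lambda)=2k\geq10.
\end{equation}
Replacing $(x,y)$ by $(4x,8y+4x)$ gives $y^2+xy=x^3+\frac\lambda4x^2+\frac\lambda{16}x$. This reduces to $y(y+x)=x^3$, so $F$ has split multiplicative reduction. The minimal discriminant has valuation $4k-8$, which is prime to $p$. Since $\Fq_2$ is inert in $K(\sqrt{-11})$, the twist by $-11$ makes the reduction non-split.

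If $11\nmid c$, then $-11g_1$, $-11g_2$ and their difference have valuation $4$ at $\Fq_{11}$. Hence $E$ has good reduction there.

If $11\mid c$, then $F$ reduces modulo $\Fq_{11}$ to $y^2=x(x-a^2)^2$, whose node has the rational slopes $\pm a$. By \eqref{E:factor}, we have $v_{11}(a+b)\equiv-1\pmod p$. So $v_{\Fq_{11}}(\Delta)=20\,v_{11}(a+b)-2\equiv-22\not\equiv0\pmod p$.
\end{proof}

\subsection{The Tate parameter}

Let $v$ be the valuation of $\Qbar_2$ with $v(1/2)=-1$, and let $\Tr$ be the trace from $K_{\Fq_2}$ to $\Q_2$. As $2$ is inert, we identify $\Gal(K_{\Fq_2}/\Q_2)$ with $\Gal(K/\Q)$. Recall the classical product formula for the Legendre parameter of the Tate curve $\G_m/q^{2\Z}$:
\begin{equation}\label{E:lambda}
1-\lambda=\prod_{n\text{ odd}}\left(\frac{1-q^n}{1+q^n}\right)^8.
\end{equation}
It expresses $\lambda/16$ as a series in $q+q^2\Z[[q]]$. Inverting this series at the value of $\lambda$ in \eqref{E:legendre}, we obtain $q\in K_{\Fq_2}$ such that \eqref{E:lambda} holds and $F\simeq\G_m/q^{2\Z}$ over $K_{\Fq_2}$. Put
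\[
m=v(q)=2k-4\geq6,\qquad T_n=\Tr(q^n),
\]
so that $v(T_n)\geq nm$. Let $\sigma_1(n)$ be the sum of the divisors of $n$.

\begin{lemma}\label{L:traces}
We have $v(T_2)=2m+1$, $v(T_3)=3m+2$ and
\begin{equation}\label{E:eisenstein}
\sum_{n\text{ odd}}\frac{\sigma_1(n)}{n}\,T_n=0.
\end{equation}
\end{lemma}

\begin{proof}
The different of $K$ is $\Fq_{11}^4$, so $\Tr(\kappa^2)$ and $\Tr(\kappa^3)$ are integers. The real conjugates of $\kappa$ are $\frac14\csc^2(\pi j/11)-\frac14\csc^2(2\pi j/11)$ for $1\leq j\leq5$. To three decimal places, they are
\[
2.294,\quad 0.553,\quad 0.183,\quad -0.136,\quad -2.895.
\]
Hence $\Tr(\kappa^2)=14$ and $\Tr(\kappa^3)=-12$. The rational number $\xi=-(a+b)^2/(16ab)$ has valuation $m$, and $q/\xi\equiv\lambda/(16\xi)\equiv\kappa\pmod{2^m}$. So $T_n/\xi^n\equiv\Tr(\kappa^n)\pmod{2^m}$, which gives the two valuations.

Since $g_1$ and $g_2$ are conjugate, $1-\lambda=g_2/g_1$ has norm $1$, and its $2$-adic logarithm has trace zero. By \eqref{E:lambda}, this logarithm is $-16\sum_{n\text{ odd}}\sigma_1(n)q^n/n$. This proves \eqref{E:eisenstein}.
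\end{proof}

\subsection{Irreducibility}

The next lemma is the form of Mazur's argument that we use. We fix an embedding $\Qbar\subset\Qbar_2$.

\begin{lemma}\label{L:mazur}
Let $h\in S_2(\Gamma_0(M))$ be a newform with Fourier coefficients $a_n$, and suppose that $A_h(\Q)$ is finite. Suppose that a point $P\in X_0(M)(K)$ is represented over $K_{\Fq_2}$ by $(\G_m/z^\Z,\mu_M)$, where $z\in K_{\Fq_2}$ and $v(z)>0$. Then
\[
\sum_{n\geq1}\frac{a_n}{n}\Tr(z^n)=0.
\]
\end{lemma}

\begin{proof}
Let $\phi:X_0(M)\to A_h$ be the natural map sending the cusp $\infty$ to $0$. Choose an invariant differential on $A_h$ whose pullback is the differential defined by $h$. Let $\Log:A_h(\Qbar_2)\to\Qbar_2$ be the homomorphism obtained by integrating it.

The Tate parameter $z$ is a coordinate on the residue disc of $\infty$, and $\phi$ maps this disc into the formal group of $A_h$. So $\Log\circ\,\phi$ is computed there by integrating $\sum a_nz^{n-1}dz$ term by term. For $\sigma\in\Gal(K/\Q)$, the point $\sigma(P)$ has parameter $\sigma(z)$. The sum in the statement is therefore $\Log\big(\sum_\sigma\phi(\sigma(P))\big)$. This is the logarithm of a point of the finite group $A_h(\Q)$, so it vanishes.
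\end{proof}

\begin{proposition}\label{P:irredE}
The representation $\rhobar_{E,p}$ is absolutely irreducible.
\end{proposition}

\begin{proof}
The representation is odd and $E$ is a twist of $F$, so it suffices to show that $F$ has no $K$-rational subgroup of order $p$. Suppose that it has one. As $p\nmid v(q^2)=4k-8$, the only subgroup of order $p$ of $\G_m/q^{2\Z}$ that is stable under inertia is $\mu_p$. All the points of $F[2]$ are $K$-rational. Hence the subgroups $\mu_p$ and $\mu_{2p}$ of $F$ are defined over $K$.

Assume first that $p\geq7$. Let $M=p$ if $p\geq17$, and $M=2p$ if $p=7,13$. Theorem~\ref{T:rank0} and Lemma~\ref{L:mazur}, applied to $(F,\mu_M)$ and $z=q^2$, give
\[
T_2+\sum_{n\geq2}\frac{a_n}{n}\,T_{2n}=0,
\]
where the $a_n$ are algebraic integers. The first term has valuation $2m+1$. Each of the others has valuation at least $2nm-v(n)\geq4m-1$, a contradiction.

Now let $p=5$. The class of $q$ is a point of order $2$ of $F$. The quotient $F'$ of $F$ by this point is defined over $K$, and is $\G_m/q^\Z$ over $K_{\Fq_2}$. The dual isogeny $F'\to F$ is induced by squaring on $\G_m$. So $\mu_{20}\subset F'$ is the preimage of $\mu_{10}\subset F$, and is defined over $K$. We apply Lemma~\ref{L:mazur} to $(F',\mu_{20})$ and $z=q$. The form of level $20$ has $a_3=-2$, and $a_n=0$ for even $n$. Subtracting the resulting identity from \eqref{E:eisenstein} gives
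\[
2T_3+\sum_{n\geq5\text{ odd}}\frac{\sigma_1(n)-a_n}{n}\,T_n=0.
\]
The first term has valuation $3m+3$ and the others have valuation at least $5m$, again a contradiction.
\end{proof}

\section{The newforms in the elimination step}\label{S:newforms}

In this section we bound the number of relevant newforms by the area of a Shimura curve. The bound is small enough to force them to come from $\Q$.

\subsection{Shimura curves}\label{ss:shimura}

Let $\FD$ and $\FM$ be coprime squarefree ideals of $\calO_K$, where $\FD$ has an even number of prime factors. Take an Eichler order of level $\FM$ in the quaternion algebra over $K$ that is ramified at the primes dividing $\FD$ and at four real places. Its units of reduced norm $1$ define a cocompact Fuchsian group $\Gamma\subset\mathrm{PSL}_2(\mathbb R)$, acting on the upper half plane $\mathcal H$. As $K$ has narrow class number one, the standard theory takes the following form.

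\begin{enumerate}[(a)]
\item (Shimizu's formula; see \cite[Chapter 39]{Voight}.) We have
\[
\frac{\operatorname{area}(\Gamma\backslash\mathcal H)}{2\pi}=\frac{|\zeta_K(-1)|}{8}\prod_{\Fq\mid\FD}(N(\Fq)-1)\prod_{\Fq\mid\FM}(N(\Fq)+1).
\]
\item For each $\Fq\mid\FD\FM$, the order is normalized by an Atkin--Lehner element $w_\Fq$, whose reduced norm is a totally positive generator of $\Fq$. These elements and $\Gamma$ generate a group $\Gamma^*$ with $[\Gamma^*:\Gamma]=2^\nu$, where $\nu$ is the number of primes dividing $\FD\FM$.
\item (Jacquet--Langlands \cite{JL}.) The holomorphic differentials on $\Gamma\backslash\mathcal H$ form a Hecke module isomorphic to the $\FD$-new part of the space $S_2(\FD\FM)$ of Hilbert cusp forms. On the line of a newform $f$ of level $\FD\FM$, the element $w_\Fq$ acts by $a_\Fq(f)$ if $\Fq\mid\FD$, and by $-a_\Fq(f)$ if $\Fq\mid\FM$.
\end{enumerate}

The constant in (a) is $5/66$. Indeed, let $\psi$ be a Dirichlet character modulo $11$ of order $5$, and put $z=\psi(2)$. Then
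\[
L(-1,\psi)=-\frac1{22}\sum_{n=1}^{10}\psi(n)n^2=-\frac2{11}\,(10+6z+z^2+3z^3).
\]
The last factor has norm $5\cdot11^3$ from $\Q(z)$ to $\Q$. Hence $\zeta_K(-1)=-\frac1{12}\cdot\frac{80}{11}=-\frac{20}{33}$.

\subsection{Newforms with prescribed signs}

Let $f_0$ be the base change to $K$ of the classical newform of level $11$. The latter has $a_2=-2$, so its Frobenius eigenvalues at $2$ are $-1\pm i$. Thus
\begin{equation}\label{E:eight}
a_{\Fq_2}(f_0)=(-1+i)^5+(-1-i)^5=8.
\end{equation}

\begin{proposition}\label{P:newforms}
The following hold for newforms over $K$.
\begin{enumerate}
\item The only newform of level dividing $\Fq_{11}$ is $f_0$.
\item No newform $f$ of level $\Fq_2$ has $a_{\Fq_2}(f)=-1$.
\item No newform $f$ of level $\Fq_2\Fq_{11}$ has $a_{\Fq_2}(f)=a_{\Fq_{11}}(f)=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Gauss--Bonnet, the genus $\gamma$ of the quotient of $\mathcal H$ by a cocompact Fuchsian group satisfies $2\gamma-2\leq\operatorname{area}/2\pi$. From (a) and (b) we obtain the following table.
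\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
\text{case}&\FD&\FM&\text{group}&\operatorname{area}/2\pi&\gamma\\\hline
(1)&1&\Fq_{11}&\Gamma&\frac5{66}\cdot12=\frac{10}{11}&\leq1\\
(2)&1&\Fq_2&\Gamma^*&\frac5{66}\cdot\frac{33}2=\frac54&\leq1\\
(3)&\Fq_2\Fq_{11}&1&\Gamma^*&\frac5{66}\cdot\frac{310}4=\frac{775}{132}&\leq3
\end{array}
\]
By (c), the space $S_2(\Fq_{11})$ has dimension at most one. It contains $f_0$, which proves (1).

A newform with the signs in (2) or (3) gives a differential that is invariant under $\Gamma^*$. So there is at most one such form in case (2), and there are at most three in case (3). The group $\Gal(K/\Q)$ has order $5$ and permutes each of these two sets, so it fixes every element $f$.

By cyclic base change \cite{Langlands}, such an $f$ is the base change of a classical newform $h$ of weight~$2$, which is unique up to twisting by the characters of $\Gal(K/\Q)$. The character of $h$ is one of these. They form a group of odd order, so exactly one choice of $h$ has trivial character; we make that choice. As $K/\Q$ is unramified outside $11$, the level of $h$ is $2\cdot11^j$ for some $j\geq0$.

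In case (2), the uniqueness of $f$ and of $h$ shows that $h$ has rational coefficients. So $h$ corresponds to an elliptic curve over $\Q$ that acquires good reduction at $11$ over $K$. The image of inertia at $11$ has order dividing $5$ and, as for any elliptic curve with potentially good reduction at $11$, dividing $12$. Hence it is trivial and $h$ has level $2$. This is impossible, since $X_0(2)$ has genus $0$.

In case (3), the local component of $h$ at $11$ becomes special after base change, so it is the twist of the Steinberg representation by a character $\psi$ of $\Q_{11}^\times$. We have $\psi^2=1$, because $h$ has trivial character. The composite of $\psi$ with the norm from $K_{\Fq_{11}}$ is unramified, so $\psi^5$ is unramified. Thus $\psi$ is unramified and $h$ has level $22$. But $X_0(22)$ has genus $2$ and $X_0(11)$ has genus $1$, so there is no newform of level $22$.
\end{proof}

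\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

Let $(a,b,c)$ and $p\notin\{2,3,11\}$ be as in Subsection~\ref{ss:exponent}, and suppose that $2\mid c$ or $11\mid c$.

\subsection{The case of even $c$}

Let $E$ be the curve of Section~\ref{S:curve}. Put $\calM=\Fq_2$ if $11\nmid c$, and $\calM=\Fq_2\Fq_{11}$ if $11\mid c$. By Theorem~\ref{T:Y} and Propositions~\ref{P:reductionE} and~\ref{P:irredE}, we can apply Theorem~\ref{T:LL}. It gives $\rhobar_{E,p}\simeq\rhobar_{f,\FP}$ for a newform $f$ of level dividing $\calM$. The level equals $\calM$, because $\rhobar_{E,p}$ is ramified at every $\Fq\mid\calM$.

For such a prime $\Fq$, let $a_\Fq(E)$ be $1$ if the reduction is split and $-1$ if it is not. Comparing the trace of Frobenius in \eqref{E:steinberg} with that on the Tate curve, we find
\[
a_\Fq(f)\,(N(\Fq)+1)\equiv a_\Fq(E)\,(N(\Fq)+1)\pmod\FP.
\]
Now $N(\Fq)+1$ is $33$ or $12$, and $p\notin\{2,3,11\}$. So the signs $a_\Fq(f)$ and $a_\Fq(E)$ are equal. By Proposition~\ref{P:reductionE}, the form $f$ then has the signs excluded by part (2) or part (3) of Proposition~\ref{P:newforms}.

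\subsection{The case of odd $c$}

Here $11\mid c$, and after exchanging $a$ and $b$ we may assume that $a$ is even. Let $J$ be the variety of Section~\ref{S:variety} and let $\Fp\mid p$. By Propositions~\ref{P:reductionJ}, \ref{P:modularJ} and~\ref{P:irredJ}, Theorem~\ref{T:LL} applies to $\rhobar_{J,\Fp}$ with $\calM=\Fq_{11}$. By Proposition~\ref{P:newforms}(1), this representation is attached to $f_0$. Its trace at $\Frob_{\Fq_2}$ is $0$ by Corollary~\ref{C:frob}, and is $8$ by \eqref{E:eight}. As $p$ is odd, this is a contradiction, and Theorem~\ref{T:main} is proved. \qed

\end{document}
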